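\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mass}{\mathbb{M}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\bd}{\partial}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sw}{Sw}

\title[Semi-Algebraic Homology in Bounded Degree]{Homology Classes of Semi-Algebraic Sets: Bounded Degree and Comparable Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semi-algebraic chains and integral currents are known to give the same homology for a compact semi-algebraic pair $(X,A)$ in $\R^n$. We prove that this isomorphism respects mass, uniformly in the pair. There is a $k$-dimensional semi-algebraic subset of $X$ onto which every relative integral $k$-cycle can be deformed at the cost of a bounded factor in mass. The factor and the degree of the subset depend only on $n$ and on the number and degrees of the polynomials defining $X$ and $A$. If the degree is left free, the factor can be taken arbitrarily close to one, so the isomorphism is an isometry. Flat tori show that these two conclusions cannot be combined.
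\end{abstract}

\maketitle

\section{Introduction}

A homology class can be represented economically in two senses: by a cycle of small mass, or by a cycle with a short description. In a compact Riemannian manifold the Deformation Theorem of H. Federer and W. Fleming \cite{FF} does both at once. It pushes every integral cycle onto a fixed finite skeleton and multiplies its mass by at most a constant. The constant and the size of the skeleton depend on the geometry of the manifold, and the argument gives no control of them when the manifold collapses or becomes singular.

For semi-algebraic sets, the natural cycles with a short description are the semi-algebraic chains of R. Hardt \cite{Hardt}. Q. Funk \cite[Theorem 4.3]{Funk} proved that their inclusion among the integral currents induces an isomorphism
\[
i_*:H^{SA}_k(X,A)\longrightarrow H^{IC}_k(X,A),
\]
and deduced that every homology class of a compact semi-algebraic set contains a mass minimizer. That theorem does not compare the mass of a current with the mass of a semi-algebraic chain representing it. T. De Pauw and R. Hardt \cite{DH} later proved a linear isoperimetric inequality in every compact subanalytic set. Its constant depends on the set, and necessarily so: a dumbbell with a thin neck can be described in a fixed degree.

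Our main result, Theorem \ref{thm:main}, is a metric form of Funk's theorem in which nothing depends on the geometry of the pair. Suppose that the compact sets $A\subset X\subset\R^n$ are described by at most $d$ polynomials of degree at most $d$. Then there is a semi-algebraic set $Y\subset X$, of dimension at most $k$ and described by at most $C$ polynomials of degree at most $C$, such that every relative $k$-cycle $T$ can be written modulo $A$ as
\[
T=P+\bd S,\qquad \mass(P)\le C\,\mass(T),\qquad \mass(S)\le C\diam(X)\,\mass(T),
\]
with $P$ a semi-algebraic chain on $Y$ and $S$ a rectifiable current in $X$. \emph{The constant $C$ depends only on $n$ and $d$.} In particular, every homology class has a representative of bounded degree whose mass is least up to a bounded factor, however the set degenerates and however large the class is.

One would like to replace the factor $C$ in the bound for $\mass(P)$ by $1+\epsilon$. We settle this in both of its forms. It is possible if the degree of $P$ is unrestricted, so that $i_*$ is an isometry for the least mass (Theorem \ref{thm:iso}). It is impossible with a degree depending only on $n$, $d$ and $\epsilon$: in $\R^{2m}$ no bound on the degree allows a factor below $\sqrt m$ (Theorem \ref{thm:tori}). Our constants are not explicit, and we do not know whether the factor can be made independent of $d$.

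The proof is an induction on $\dim X$. There is a set $\Sigma$ with a bounded number of points, away from which $X$ is a bi-Lipschitz product at the scale of the distance to $\Sigma$. This lets us simplify a cycle in each dyadic shell around $\Sigma$. The difficulty is that the number of relevant shells is unbounded. We overcome it in three steps:
\begin{enumerate}
\item The slices between shells, and the chains inside them, are reduced to integer combinations of a bounded number of reference chains that depend on the radius.
\item An integer minimization problem on an interval shows that the coefficients need to change only a bounded number of times.
\item The reference cycles are not semi-algebraic in the radius, because volumes involve logarithms. A second minimization problem, on a polytope, replaces them by cycles that are.
\end{enumerate}

Cutting along spheres and inducting on dimension is the scheme of \cite{Funk} and \cite{DH}. The product structure is built from the methods of G. Valette \cite{V1,V2}; it is close in spirit to the Lipschitz stratifications of A. Parusi\'nski \cite{Pa} and of I. Halupczok and Y. Yin \cite{HY}. We also use the form of semi-algebraic volumes found by G. Comte, J.-M. Lion and J.-P. Rolin \cite{CLR}, and the talweg argument of D. D'Acunto and K. Kurdyka \cite{DK}. Approximation of integral currents with control of mass is studied in \cite{ABCD} for smooth manifolds and in \cite{Go} for spaces with a Lipschitz extension property, hypotheses that semi-algebraic sets need not satisfy. Our references for currents are \cite{GMT,Simon}, and for semi-algebraic and o-minimal geometry \cite{BCR,vdD}.

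\section{Controlled Chains: Definitions and Elementary Properties}

A subset of $\R^n$ has \emph{complexity at most $d$} if it is described by sign conditions on at most $d$ polynomials of degree at most $d$. These sets form one semi-algebraic family. Conversely, the members of any semi-algebraic family have a common bound on their complexity.

Fix $n$ and $d$. A quantity is \emph{bounded} if it is bounded in terms of $n$ and $d$. We write $C$ for bounded constants, $f\lesssim g$ for $f\le Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$. A set or map is \emph{controlled} if it belongs to a semi-algebraic family that depends only on $n$ and $d$. It is \emph{exp-controlled} if it belongs to such a family definable in the real exponential field, which is o-minimal by \cite{Wilkie}. The real parameters that single out a member of the family are unrestricted, and may depend on the current under study.

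Cell decomposition, triviality and definable choice are always applied to a whole family at once, so that they preserve these properties. For example, an exp-controlled function of one variable is $C^1$ and monotone between boundedly many points, and two points of a connected exp-controlled set are joined in it by an exp-controlled path. When a statement assumes that some objects are controlled, its constants depend on the bounds for those objects.

Let $A\subset X$ be compact semi-algebraic sets. We denote by $S_k(X)\subset I_k(X)\subset\Rect_k(X)$ the groups of semi-algebraic chains, integral currents and integer rectifiable currents supported in $X$. For integral flat chains, $T\equiv T'$ means $\spt(T-T')\subset A$. A \emph{relative cycle} is a $T\in\Rect_k(X)$ with $\bd T\equiv0$. A rectifiable current is congruent to its restriction to $X\setminus A$, and we pass to this restriction whenever convenient. By \cite[4.1.20]{GMT} we have the following fact.

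\begin{rmk}\label{rmk:small}
Congruence of $k$-dimensional flat chains is unchanged if a compact semi-algebraic set of dimension less than $k$ is added to $A$.
\end{rmk}

A semi-algebraic chain is \emph{controlled} if its support and the support of its boundary are. There is no restriction on its multiplicities. Suppose that $P\in\Rect_k(X)$ has no mass in $A$, that $\spt P\subset Y$ and $\spt\bd P\subset A\cup Y'$, where $A,Y,Y'$ are compact and controlled, $\dim Y\le k$ and $\dim Y'<k$. By the constancy theorem, $P$ is a simplicial chain of any semi-algebraic triangulation compatible with these sets. Hence $P$ is controlled. In particular, integer combinations of boundedly many controlled chains are controlled.

By triangulation and Hardt's triviality theorem \cite[9.2.1, 9.3.2]{BCR}, the parameter space of a semi-algebraic family of compact sets splits into finitely many semi-algebraic sets $E$ of the following kind. There are a finite complex $K$ and a continuous semi-algebraic map $\phi:E\times|K|\to\R^n$ such that $\phi_a$ triangulates the set with parameter $a$. Finitely many given families of compact subsets may be required to correspond to fixed subcomplexes. For a fixed simplicial chain $g$, we call $a\mapsto\phi_{a\sharp}g$ a \emph{standard family}. That a given integer combination of members of standard families is $\equiv0$ is a semi-algebraic condition on the parameters, since it is tested by comparing orientations at smooth points of the union of the supports.

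We use Gordan's lemma in the form familiar from integer programming \cite{Gr}: the kernel of an integer matrix contains a finite set of integer vectors such that every integer vector $w$ of the kernel is a sum of vectors from this set, all lying in one closed orthant with $w$. Applied to the relative boundary matrices of the complexes $K$, it gives the following.

\begin{rmk}\label{rmk:gordan}
Every controlled relative cycle without mass in $A$ is a sum of members of boundedly many controlled standard families of relative cycles in $X$. The masses of the summands add up to the mass of the cycle.
\end{rmk}

A continuous exp-controlled map $\phi$ on a compact polyhedron pushes polyhedral chains forward to integral currents, by stratification as in \cite[\S2]{Funk}, and $\bd\phi_\sharp=\phi_\sharp\bd$. This reduces to the case of $C^1$ maps because the graph of $\phi$ has a definable triangulation of class $C^1$ \cite{CP}. Let $\phi:[t_0,t_1]\times|K|\to X$ be such a map, with $\dim K\le k$, and let $Z_t=\phi_{t\sharp}g$ for a $k$-chain $g$. We define the \emph{sweep} $\Sw(Z)=\phi_\sharp([t_0,t_1]\times g)$. Thus
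\begin{equation}\label{eq:sweep}
\bd\Sw(Z)=Z_{t_1}-Z_{t_0}-\Sw(\bd Z).
\end{equation}

\begin{lem}\label{lem:sweep}
The sweep depends only on the path of currents $Z_t$, and is additive in this path. If $Z_t\equiv0$ for all $t$, then $\Sw(Z)\equiv0$. If the image of $\phi$ lies in boundedly many balls of radius $R$, then
\[
\mass(\Sw(Z))\lesssim R\,\sup_t\mass(Z_t).
\]
\end{lem}

\begin{proof}
Let $G$ be the image of $(t,x)\mapsto(t,\phi(t,x))$. Let $G'$ be the part of $G$ near which $G$ is a $(k+1)$-dimensional $C^1$ manifold on which $t$ has no critical point. The fibers $G_t$ have dimension at most $k$, so Sard's theorem gives $\dim(G\setminus G')\le k$. At each point of $G'$ let $(1,V)$ be the tangent vector with $V$ normal to the fiber. The area and coarea formulas give
\[
\Sw(Z)(\omega)=\int_{t_0}^{t_1}Z_t(\iota_V\omega)\,dt .
\]
Two paths can be parametrized by the disjoint union of their complexes, so this formula proves the first two assertions.

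For the third we use the talweg argument of \cite{DK}. Given $N>0$, choose an exp-controlled curve $x(t)\in G'_t$, defined where $G'_t\ne\emptyset$, at which $|V|\ge\frac12\min(N,\sup_{G'_t}|V|)$. Off finitely many points $(1,x')$ is tangent to $G'$, so $|x'|\ge|V|$. The curve splits into boundedly many arcs, each lying in one of the balls and having monotone coordinates. Its length is therefore $\lesssim R$, independently of $N$. Letting $N\to\infty$ gives $\int\sup_{G'_t}|V|\,dt\lesssim R$.
\end{proof}

The next lemma selects boundedly many cheap members of a family.

\begin{lem}\label{lem:net}
Let $E\subset\R\times\R^p$ and $F:E\to[0,\infty)$ be exp-controlled, and let $\tau>0$. There are boundedly many exp-controlled sections $s\mapsto(s,a_l(s))\in E$, each defined on an interval or a point, with the following property. Every $(s,a)\in E$ with $F(s,a)\notin(0,\tau)$ is joined to some $(s,a_l(s))$ by an exp-controlled path in $E_s$ along which $F\le2F(s,a)$.
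\end{lem}

\begin{proof}
Decompose $\{(s,\mu,a):\mu=F(s,a)\}$ into cells, with the coordinates in this order. On the fiber $G_s$ of a cell, $\mu$ is constant or ranges over an open interval, and every set $G_s\cap\{\mu\le t\}$ is connected. Choose definably a point of each $G_s$ at which $\mu\le\max(\tau,2\inf_{G_s}\mu)$. These sections have the required property.
\end{proof}

Finally, the Hausdorff limits of the members of a semi-algebraic family of compact subsets of a ball form a semi-algebraic family, and dimension does not increase in the limit \cite{Br,Limits}. This has the following consequence.

\begin{lem}\label{lem:limit}
Let $(X,A)$ be controlled, let $T$ be a relative $k$-cycle with $k\ge1$, and let $\Sigma$ be finite. Suppose that $T\equiv P_\nu+\bd S_\nu$ with rectifiable currents in $X$ satisfying $\mass(P_\nu)\le a$ and $\mass(S_\nu)\le b$. Suppose also that $\spt P_\nu\subset Y_\nu\cup\{\dist(\cdot,\Sigma)\le\epsilon_\nu\}$, where $\epsilon_\nu\to0$ and the $Y_\nu\subset X$ are controlled compact sets of dimension at most $k$ converging to $Y$ in Hausdorff distance. Then $T\equiv P+\bd S$ with $P$ a controlled chain on $Y$, $S\in\Rect_{k+1}(X)$, $\mass(P)\le a$ and $\mass(S)\le b$.
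\end{lem}

\begin{proof}
In the open set $\R^n\setminus A$ we have $\bd P_\nu=0$ and $\bd S_\nu=T-P_\nu$. The compactness theorem \cite[27.3]{Simon} gives subsequential limits $P$ and $S$ there, which we extend by zero. They satisfy the congruence and the mass bounds. The current $P$ is carried by $Y\cup\Sigma$, hence by $Y$. Since $Y$ is controlled and $\dim Y\le k$, the chain $P$ is controlled.
\end{proof}

\section{The Metric Structure of Semi-Algebraic Families}

We recall the preparation theorem of Parusi\'nski and Lion--Rolin \cite{Pa,LR}. The version in \cite[Theorem 2.1]{DS} applies to semi-algebraic functions, and the parameters of a family may be counted among the variables $x$.

\begin{thm}[Preparation]\label{thm:prep}
Let $f_i$ be boundedly many nonnegative controlled functions on a controlled set $E\subset\R^p\times\R$. Then $E$ is a union of boundedly many controlled cells, each of which is either a graph or a band on which $y\ne\theta(x)$ and
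\[
f_i(x,y)\sim a_i(x)\,|y-\theta(x)|^{\kappa_i}.
\]
Here $\theta$ and the $a_i$ are continuous and controlled, and the $\kappa_i$ lie in a fixed finite set of rational numbers.
\end{thm}

After replacing $y$ by $\pm(y-\theta)$, such a band is $\{\alpha(x)<y<\beta(x)\}$ with $0\le\alpha<\beta\le\infty$, and $f_i\sim a_iy^{\kappa_i}$. The first consequence is an approximate form of the theorem of \cite{CLR}.

\begin{lem}\label{lem:vol}
The mass of the members of a controlled standard family is $\sim$ a function
\begin{equation}\label{eq:log}
\sum_i f_i\prod_\nu\log f_{i\nu}
\end{equation}
of the parameter, with boundedly many controlled functions $f_i\ge0$ and $f_{i\nu}\ge2$.
\end{lem}

\begin{proof}
The mass is $\sim$ the $k$-dimensional measure of the support. By the area formula and the bound on the cardinality of finite fibers, this is $\sim$ the sum of the measures of its projections to the coordinate $k$-planes. We integrate the indicator functions of these projections one variable at a time; all the integrals are finite. It suffices to see that each integration preserves the form \eqref{eq:log} up to $\sim$.

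By preparation we must consider $\int_\alpha^\beta y^\kappa\prod_\nu\lambda_\nu(\log y)\,dy$, where $\beta<\infty$ and the $\lambda_\nu\ge1$ are affine with bounded slopes. If $\beta\le2\alpha$, this is $\sim\beta-\alpha$ times the integrand at $\beta$. Otherwise it is $\sim y^{\kappa+1}\prod\lambda_\nu(\log y)$ evaluated at $y=\beta$ if $\kappa>-1$, and at $y=\alpha$ if $\kappa<-1$. If $\kappa=-1$ it is $\sim\log(\beta/\alpha)\prod\lambda_\nu(\log\sqrt{\alpha\beta})$, since a positive affine function on an interval is at most twice its value at the midpoint. Each of these expressions has the required form.
\end{proof}

Call an affine function \emph{admissible} if its linear part lies in a finite set of rational forms depending only on $n$ and $d$; its constant term is arbitrary. A convex polyhedron is admissible if it is defined by boundedly many strict or weak admissible inequalities. We let $\exp$ act on each coordinate of a vector.

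\begin{lem}\label{lem:cells}
Let $f_i$ be boundedly many nonnegative controlled functions on a controlled set $E\subset(0,\infty)\times\R^p$. After deleting the part of $E$ over boundedly many intervals $[r,4r]$, we can cover $E$ by boundedly many sets $\psi(\exp Q)\subset E$. Here $Q\subset\R\times\R^p$ is an admissible polyhedron, $\psi$ is continuous, controlled and preserves the first coordinate, and each $f_i\circ\psi\circ\exp$ is either zero or $\sim e^\ell$ with $\ell$ admissible.
\end{lem}

\begin{proof}
If $p=0$, prepare and delete the intervals $[|\theta|/2,2|\theta|]$. On each remaining interval $|r-\theta|$ is $\sim r$ or $\sim$ a constant.

For $p>0$, prepare in the last variable. A graph is handled by induction, with a dummy last coordinate. For a band, apply the induction hypothesis to its base and to $\alpha,\beta,a_i$. Call $e^\ell$, with $\ell$ admissible, a monomial. On each piece of the base choose monomials $\alpha_1\sim\alpha$ and $\beta_1\sim\beta$ with $\alpha<\alpha_1$ and $\beta_1<\beta$. The band is covered by
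\[
\{\alpha_1\le y\le\beta_1\},\qquad\{\alpha<y<\min(\beta,\alpha_1)\},\qquad\{\max(\alpha,\beta_1)<y<\beta\}.
\]
The first set is an admissible polyhedron in logarithmic coordinates. On the other two, $y$ is $\sim$ a monomial of the base, and we parametrize the fibers affinely by $(1,2)$. If $\alpha=0$ or $\beta=\infty$, the corresponding inequality in the first set and the corresponding extra set are omitted.
\end{proof}

We next quote two results of Valette. They follow from the regular vector theorem for families, \cite[Theorem 3.2]{V2}, together with \cite[Propositions 4.2, 4.6, 4.7 and 4.13]{V2}. By a \emph{Lipschitz graph} in a given direction we mean the graph of a controlled function, with bounded Lipschitz constant, defined on the whole orthogonal hyperplane.

\begin{thm}[Valette]\label{thm:valette}
\leavevmode
\begin{enumerate}
\item A controlled subset of $\R^n$ with empty interior is mapped, by a controlled homeomorphism of $\R^n$ with bounded bi-Lipschitz constant, into the union of boundedly many Lipschitz graphs $x_n=\xi_j(x')$ with $\xi_1\le\dots\le\xi_q$.
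\item There is a finite set of directions, depending only on $n$, with the following property. Boundedly many controlled sets admit a compatible partition of $\R^n$ into boundedly many controlled cells, such that the boundary of each open cell lies in boundedly many Lipschitz graphs in one of these directions.
\end{enumerate}
\end{thm}

The following lemma and its proof are also due to Valette \cite{V1}. We include the proof because we need uniform constants.

\begin{lem}\label{lem:dist}
Let $\eta\ge0$ be a controlled function on $\R^n$. There is a partition of $\R^n$ into boundedly many controlled sets, on each of which $\eta\sim c\prod_j\dist(\cdot,W_j)^{\kappa_j}$. Here $c\ge0$ is a constant, the $W_j$ are boundedly many controlled sets, the exponents are bounded, and the distances do not vanish on the piece.
\end{lem}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. The induction hypothesis covers every function that factors through an orthogonal projection to a hyperplane. Prepare $\eta$ in each of the directions of Theorem \ref{thm:valette}(2), and apply that theorem to all the resulting cells. On a cell that is not open, some coordinate projection is injective, and we are done.

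On an open cell, use coordinates $(x',y)$ adapted to the direction belonging to it, so that $\eta\sim a(x')|y-\theta(x')|^\kappa$. The segment from $(x',y)$ to $(x',\theta(x'))$ meets the boundary of the cell, hence one of the Lipschitz graphs, say that of $\zeta$. Then $|y-\theta|=|y-\zeta|+|\zeta-\theta|$. The first term is $\sim$ the distance to the graph of $\zeta$, and the second depends only on $x'$. Partition according to the graph met and to the larger term.
\end{proof}

\begin{prop}\label{prop:box}
Given boundedly many controlled sets $X_i\subset\R^n$, there are a bounded constant $\Lambda$ and a nonempty set $\Sigma$ of at most $\Lambda$ points with the following property. If $\dist(x,\Sigma)\ge\Lambda\rho>0$, there is a controlled $\Lambda$-bi-Lipschitz embedding $\Psi:[-\rho,\rho]^n\to\R^n$ such that $\Psi(0)=x$ and each $\Psi^{-1}(X_i)$ has the form $[-\rho,\rho]\times X_i'$.
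\end{prop}

By invariance of domain, the image of $\Psi$ contains the closed ball of radius $\rho/\Lambda$ about $x$.

\begin{proof}
For $n=1$ let $\Sigma$ consist of $0$ and the boundary points of the $X_i$. For $n>1$, Theorem \ref{thm:valette}(1) lets us assume that these boundaries lie in the Lipschitz graphs of $\xi_1\le\dots\le\xi_q$, with $q\ge1$. Apply Lemma \ref{lem:dist} to the functions $\eta_j=\xi_{j+1}-\xi_j$. Then apply the induction hypothesis in $\R^{n-1}$ to the following sets: the pieces and the sets $W$ given by that lemma, and, for every $i$ and every graph or open band determined by the $\xi_j$, the set of $x'$ over which it is nonempty and contained in $X_i$. We obtain $\Sigma'$ and $\Lambda'$. Put
\[
\Sigma=\{(x',\xi_j(x')):x'\in\Sigma',\ 1\le j\le q\}.
\]
Choose $M$ large in terms of $\Lambda'$ and $n$, and then $\Lambda$ large. Let $x=(x',y_0)$ satisfy $\dist(x,\Sigma)\ge\Lambda\rho$. If $\dist(x',\Sigma')<\Lambda'M\rho$, the cube $x+[-\rho,\rho]^n$ misses all the graphs, and a translation will do.

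Otherwise let $\Psi'$ be the embedding of $[-M\rho,M\rho]^{n-1}$ centered at $x'$, and write $t$ for its first variable and $z$ for the others. For $(t,z)$ and $(t',z)$ in $[-\rho,\rho]^{n-1}$ and each of the sets $W$, we have
\[
\dist(\Psi'(t',z),W)\lesssim\dist(\Psi'(t,z),W).
\]
This is clear if the distance on the right is at least $\rho$. If it is smaller, the points of $W$ that nearly realize it lie well inside the image of $\Psi'$, and we may translate them by $t'-t$ in the chart. The pieces are also invariant, so $\eta_j(\Psi'(t,z))\sim\eta_j(\Psi'(0,z))$.

Let $g_{t,z}$ be the homeomorphism of $\R$ that sends each $\xi_j(\Psi'(0,z))$ to $\xi_j(\Psi'(t,z))$, is affine between these points, and has slope one outside them. Its slopes are $\sim1$ and the $\xi_j\circ\Psi'$ are Lipschitz. Differentiating on each band shows that $(t,z,y)\mapsto(t,z,g_{t,z}(y))$ and its inverse have bounded Lipschitz constants on $[-\rho,\rho]^{n-1}\times\R$. The map $\Psi(t,z,y)=(\Psi'(t,z),g_{t,z}(y_0+y))$ has the required properties.
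\end{proof}

\section{Two Minimization Problems on an Interval}

The results of this section do not involve currents. In both, the variable $s$ will be the logarithm of the distance to $\Sigma$.

The first says that, for a function like \eqref{eq:log}, a curve of local minimizers may be replaced by a bounded number of segments with rational slopes.

\begin{lem}\label{lem:poly}
Let $Q\subset\R\times\R^p$ be a compact admissible polyhedron, and let
\[
F=\max_i\ e^{\ell_i}\prod_\nu\lambda_\nu^{n_{i\nu}},
\]
with boundedly many admissible functions $\ell_i$ and $\lambda_\nu$, bounded integers $n_{i\nu}\ge0$, and $\lambda_\nu\ge1$ on $Q$. There are boundedly many smooth exp-controlled curves $u(s)\in Q_s$, defined on open intervals, with the following properties.
\begin{enumerate}
\item For all but boundedly many $s$, every $u_0\in Q_s$ is joined to one of the points $u(s)$ by an exp-controlled path in $Q_s$ along which $F\lesssim F(s,u_0)$.
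\item Each curve has a smooth exp-controlled function $h(s)\sim F(s,u(s))$ with $|h'|\lesssim h$.
\item Each curve has a vector $v$, from a fixed finite subset of $\mathbb Q^p$, such that the following holds for $u(s,\sigma)=u(\sigma)+(s-\sigma)v$. Every compact interval $J$ of length at least one in the domain splits into at most four intervals $J'$, each with a point $\sigma^*\in J$, so that
\[
u(s,\sigma)\in Q_s\quad\text{and}\quad F(s,u(s,\sigma))\le H(s)
\]
for $s\in J'$ and $\sigma$ between $s$ and $\sigma^*$. Here $H$ is a function on $J$ with
\[
\sum_{l\in\Z}\ \sup_{J\cap[l,l+1]}H\lesssim\int_Jh .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a monotone form of $F$.} Add to the $\lambda_\nu$, with exponent zero, the coordinates of $u$, shifted to be at least one on $Q$. After subdividing $Q$, assume that $\lambda_1\le\dots\le\lambda_q$ on $Q$. Let $f_\beta\ge0$ be the inequalities that now define $Q$. Consider the linear forms
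\begin{equation}\label{eq:forms}
D_u\ell_i(\dot u)-\dot\mu,\qquad D_uf_\beta(\dot u)
\end{equation}
in $(\dot u,\dot\mu)\in\R^{p+1}$. For each subcollection that contains a form of the first kind and has a nontrivial common kernel, fix a nonzero vector of this kernel. It has $\dot u\ne0$. Put
\[
\tl_\nu=N_0+\sum_{\nu'\le\nu}N^{\nu-\nu'}\lambda_{\nu'} .
\]
Fix $N$ so large that, for each of the chosen vectors, all the numbers $D_u\tl_\nu(\dot u)$ have weakly the same sign and $D_u\tl_q(\dot u)\ne0$. This is possible because the first nonzero $D_u\lambda_{\nu'}(\dot u)$ dominates. Set
\[
\gamma_i=\sum_\nu n_{i\nu}\log\tl_\nu,\qquad\Phi=\max_i(\ell_i+\gamma_i).
\]
Then $F\sim e^\Phi$, the $\gamma_i$ are concave, and $|D\gamma_i|\le C/N_0$ with $C$ independent of $N_0$. We take $N_0$ to be a bounded constant, large enough for the finitely many requirements below.

\emph{Step 2: the curves.} Given $u_0\in Q_s$, consider its component in the compact set $\{u\in Q_s:\Phi(s,u)\le\Phi(s,u_0)\}$. Let $u$ minimize $\Phi$ on this component and, subject to that, minimize $\tl_q$. Then $u$ is a local minimizer of $\Phi$ on $Q_s$. Put $\mu=\Phi(s,u)$, and call $i$ or $\beta$ \emph{active} if $\ell_i+\gamma_i=\mu$ or $f_\beta=0$ at $(s,u)$.

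The active forms in \eqref{eq:forms} have trivial common kernel. Otherwise let $(\dot u,\dot\mu)$ be the chosen vector; small moves along $\pm\dot u$ stay in $Q_s$. If $\dot\mu\ne0$, one of them lowers $\Phi$, because $D\gamma_i$ is small. If $\dot\mu=0$, one of them does not raise $\Phi$ and lowers $\tl_q$. Both are impossible.

Solving $p+1$ independent active equations, we obtain
\begin{equation}\label{eq:vertex}
(u,\mu)=w_0+s\,(v,\kappa)+B\gamma(s,u),\qquad\gamma=(\gamma_i)_i,
\end{equation}
where $w_0$ depends only on the active set, and $(v,\kappa)$ and the matrix $B$ are rational and range over a finite set independent of $N_0$. As $D\gamma$ is small, \eqref{eq:vertex} has at most one solution with $u\in Q_s$, and this solution is Lipschitz in $s$.

For each active set with trivial kernel, consider the $s$ for which there is a local minimizer with exactly this active set. They form a union of boundedly many points and open intervals. On each interval $u(s)$ and $\mu(s)$ are smooth, by the implicit function theorem. These are our curves, and we put $h=e^\mu$. Assertions (1) and (2) follow.

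\emph{Step 3: estimates along a curve.} The function $\mu$ is concave. Indeed, differentiating the active equations twice gives $D_uf_\beta(u'')=0$ and, by concavity of $\gamma_i$, also $D_u(\ell_i+\gamma_i)(u'')\ge\mu''$. If $\mu''>0$, a small move along $-u''$ would lower $\Phi$ within $Q_s$.

Write $\gamma(s)$ and $\tl_\nu(s)$ for the values along the curve, and let $\mathcal N$ be the set of $\nu$ with $D\tl_\nu(1,v)\ne0$. By \eqref{eq:vertex}, $\tl_\nu'=D\tl_\nu(1,v)+O(|\gamma'|)$. Hence
\[
|\gamma'|\le C\sum_{\nu\in\mathcal N}\tl_\nu^{-1}+C|\gamma'|/N_0 ,
\]
with $C$ independent of $N_0$. Absorbing the last term, we find $|\gamma'|\le C/N_0$, and so $|\tl_\nu'|\gtrsim1$ for $\nu\in\mathcal N$. Translate $J$ to $[0,L]$ and put $\Delta(s)=\min(s,L-s)$. Since $\tl_\nu\ge1$ on $J$, we conclude that
\begin{equation}\label{eq:slow}
\tl_\nu(s)\gtrsim1+\Delta(s)\quad(\nu\in\mathcal N),\qquad|\gamma'(s)|\lesssim\frac1{1+\Delta(s)} .
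\end{equation}

\emph{Step 4: freezing $\gamma$.} Substitute \eqref{eq:vertex} in one of the quantities $f_\beta$ or $\mu-\ell_i-\gamma_i$, treating $\gamma$ as an independent variable. The result has the form $\chi_0+cs+b\cdot\gamma$, with $c$ and $b$ in a finite set independent of $N_0$. Put $\chi(s,\sigma)=\chi_0+cs+b\cdot\gamma(\sigma)$, so that $\chi(s,s)\ge0$ on $J$. Comparing with $\chi(\sigma,\sigma)$, $\chi(0,0)$ or $\chi(L,L)$ according as $c$ is zero, positive or negative, we see that $\chi(s,\sigma)\ge0$ whenever
\begin{equation}\label{eq:adm}
C_1|\gamma(\sigma)-\gamma(0)|\le s,\qquad C_1|\gamma(\sigma)-\gamma(L)|\le L-s .
\end{equation}
Here $C_1$ is independent of $N_0$, so we may assume $C_1|\gamma'|\le\frac12$.

Thus \eqref{eq:adm} implies $u(s,\sigma)\in Q_s$ and $\ell_i(s,u(s,\sigma))+\gamma_i(\sigma)\le\mu(\sigma)+\kappa(s-\sigma)$. In passing from $(\sigma,u(\sigma))$ to $(s,u(s,\sigma))$, only the $\tl_\nu$ with $\nu\in\mathcal N$ change, and they change by $O(|s-\sigma|)$. By \eqref{eq:slow},
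\begin{equation}\label{eq:frozen}
F(s,u(s,\sigma))\lesssim h(\sigma)\,e^{\kappa(s-\sigma)}\Big(1+\frac{|s-\sigma|}{1+\Delta(\sigma)}\Big)^C .
\end{equation}

We treat $s\in[0,L/2]$; the other half is symmetric. The second condition in \eqref{eq:adm} then always holds. The first holds if $\sigma\le s$, and by \eqref{eq:slow} it also holds if $s\ge C_2\log(2+L)$ for a suitable bounded $C_2$.

Suppose $\kappa\ne0$. Take $\sigma^*=0$ on $[0,L/2]$, and let $o$ be the endpoint of $J$ at which $\kappa s$ is largest. For $0\le\sigma\le s$ we have $|\sigma-o|\le2|s-o|$ and $|s-\sigma|\le|s-o|$. By \eqref{eq:vertex} and \eqref{eq:slow}, $\mu(\sigma)=\mu(o)+\kappa(\sigma-o)+O(\log(2+|\sigma-o|))$. So \eqref{eq:frozen} allows
\[
H(s)=C\,h(o)\,e^{-|\kappa||s-o|}(2+|s-o|)^C .
\]
This suffices, because $|\kappa|\gtrsim1$, and $h(o)\lesssim\int_Jh$ by (2).

Suppose $\kappa=0$. Then $|\mu'|\lesssim1/(1+\Delta)$, so $h\sim h(L/2)$ on $[L/4,3L/4]$. By concavity $\mu\le\mu(L/2)+C$ on all of $J$. Hence $h\lesssim\bar h:=L^{-1}\int_Jh$. Put $s_1=\min(L/2,C_2\log(2+L))$. On $[0,s_1]$ take $\sigma^*=0$; here \eqref{eq:frozen} allows $H=C\bar h(2+s_1)^C$. If $s_1<L/2$, take $\sigma^*=L/2$ on $[s_1,L/2]$; here $|s-\sigma|\le\Delta(\sigma)$, so $H=C\bar h$ will do. Since $(2+s_1)^{C+1}\lesssim L$, this proves (3).
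\end{proof}

The second lemma concerns a step function $w:J\to\Z^q$ on a compact interval, an integer $p\times q$ matrix $B$, a vector $z^0\in\Z^p$, and $z=z^0+Bw$. Holding the amount $z_i$ costs $h_i$ per unit time, and a unit jump of $w_l$ costs $c_l$:
\[
\mathcal E(w)=\sum_i\int_Jh_i|z_i|\,ds+\sum_l\int_Jc_l\,|dw_l| .
\]
We call a family of functions \emph{ordered} if, of any two, one is at most the other throughout $J$.

\begin{lem}\label{lem:int}
Let the $h_i\ge0$ be continuous and the $c_l\ge0$ be $C^1$ and monotone. Suppose that the $c_l$ are ordered, and that the $h_i$ together with the $|c_l'|$ are ordered. Then there is $w^*\in\Z^q$ such that, with $z^*=z^0+Bw^*$,
\[
\sum_i|z_i^*|\int_Jh_i+\sum_l\sup_J\,c_l|w_l-w_l^*|\le C(B)\,\mathcal E(w).
\]
\end{lem}

\begin{proof}
In this proof constants depend only on $B$. We induct on $(p,q)$ in lexicographic order; the case $q=0$ is trivial. Consider the largest of the functions $h_i$ and $|c_l'|$.

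Suppose it is $|c_l'|$. Let $o$ be an endpoint of $J$ at which $c_l$ is largest, and put $e=w_l-w_l(o)$. Both $\sup c_l|e|$ and, by Fubini's theorem, $\int|c_l'||e|$ are at most $\int c_l|dw_l|$. Since every $h_i\le|c_l'|$, replacing $w_l$ by the constant $w_l(o)$ multiplies $\mathcal E$ by at most a constant. The case $(p,q-1)$ finishes the proof.

Suppose it is $h_1$. Number the $c_l$ so that $c_1\ge\dots\ge c_q$, and let $(b_1,\dots,b_q)$ be the first row of $B$. Let $G_l\subset\Z$ be the group generated by $b_l,\dots,b_q$, with $G_{q+1}=0$. For $y\in G_1$ define digits $e_1(y),\dots,e_q(y)$ in turn: $e_l(y)$ is the integer of least absolute value, positive in case of a tie, for which
\[
y-b_1e_1(y)-\dots-b_le_l(y)\in G_{l+1}.
\]
Then $\sum b_le_l(y)=y$, $e(0)=0$, and $e_l(y)$ depends only on $y$ modulo $G_{l+1}$. All digits are bounded except at most one, which is linear in $y$ up to a bounded error. Hence $|e(y)-e(y')|\le C|y-y'|$.

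Let $s^*$ minimize $|z_1|$. Put $y(s)=z_1(s)-z_1(s^*)$ and $e(s)=e(y(s))$, so that $|e|\le C|z_1|$. A unit jump of $w_l$ changes $y$ by $\pm b_l\in G_l$. It therefore changes only the digits with index at least $l$, and these by bounded amounts. Consequently
\[
\int h_1|e|+\sum_l\int c_l|de_l|\le C\mathcal E(w).
\]
Since $e(s^*)=0$ and $|c_l'|\le h_1$, we also have $\sup c_l|e_l|\le\int c_l|de_l|+\int|c_l'||e_l|\le C\mathcal E(w)$. Thus it suffices to treat $\tilde w=w-e$. It has $\mathcal E(\tilde w)\le C\mathcal E(w)$, and its $z_1$ is the constant $z_1(s^*)$.

The jumps of $\tilde w$ lie in the kernel of the first row of $B$. Decompose them by Gordan's lemma, and write $\tilde w=\tilde w_0+\sum_gn_gg$ with integer step functions $n_g$ and a fixed finite set of nonzero vectors $g$ of that kernel. Put $c_g=\max\{c_l:g_l\ne0\}$, which is one of the $c_l$. As there is no cancellation, $\sum_g\int c_g|dn_g|\le\sum_l\int c_l|d\tilde w_l|$. Apply the induction hypothesis to $(n_g)$ and the remaining $p-1$ rows, and put $w^*=\tilde w_0+\sum n_g^*g$. Then $z_1^*=z_1(s^*)$ and $c_l|\tilde w_l-w_l^*|\le C\sum_gc_g|n_g-n_g^*|$, which gives the estimate.
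\end{proof}

\section{Comparison of Semi-Algebraic Mass and Integral Current Mass}

We can now state the main result.

\begin{thm}\label{thm:main}
For all $n$ and $d$ there is a constant $C$ with the following property. Let $A\subset X\subset\R^n$ be compact semi-algebraic sets of complexity at most $d$, and let $k\ge0$. There is a compact semi-algebraic set $Y\subset X$, of dimension at most $k$ and complexity at most $C$, such that every $T\in\Rect_k(X)$ with $\spt\bd T\subset A$ admits $P\in S_k(Y)$ and $S\in\Rect_{k+1}(X)$ with
\begin{equation}\label{eq:main}
\spt(T-P-\bd S)\subset A,\qquad\mass(P)\le C\,\mass(T),\qquad\mass(S)\le C\diam(X)\,\mass(T).
\end{equation}
If $T$ is an integral current, then $T$ and $P$ define the same class in $H^{IC}_k(X,A)$.
\end{thm}

By Remark \ref{rmk:small}, if $\dim A<k$ then $T=P+\bd S$ exactly. So the theorem also applies to currents with a prescribed semi-algebraic boundary.

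We first allow the support of $P$ to depend on $T$. Let $(\mathrm D_m)$ be the following statement, understood for all $n$, $d$ and $k$:
\begin{quote}
If $(X,A)$ is controlled and $\dim X\le m$, every relative $k$-cycle $T$ satisfies \eqref{eq:main} with some controlled chain $P$ in $X$.
\end{quote}
For $k=0$ the whole of \eqref{eq:main} is immediate. Let $Y$ contain one point of each component of $X$, and join the points of $T$ to $Y$ by controlled paths; their lengths are $\lesssim\diam X$. In particular $(\mathrm D_0)$ holds. Until the end of Proposition \ref{prop:step} we assume $(\mathrm D_{m-1})$, $\dim X\le m$ and $k\ge1$.

\begin{lem}\label{lem:cut}
Suppose that the intersections of $X$ and $A$ with every closed ball of radius $\rho$ are controlled. Let $T\in\Rect_k(X)$ and $\bd T\equiv Z$, with $Z$ a controlled chain. Then there are $\rho/4$-separated points $x_\beta\in\spt T$ and a decomposition $T=\sum T_\beta$ in $\Rect_k(X)$ such that $\bd T_\beta\equiv Z_\beta$ with $Z_\beta$ controlled, $T_\beta$ and $Z_\beta$ are supported in $\overline B(x_\beta,\rho)$, and
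\[
\sum_\beta\big(\mass(T_\beta)+\rho\,\mass(Z_\beta)\big)\lesssim\mass(T)+\rho\,\mass(Z).
\]
\end{lem}

\begin{proof}
Take a maximal $\rho/4$-separated subset of $\spt T$. Sort its points into boundedly many classes so that the balls $\overline B(x_\beta,\rho)$ of one class are disjoint. The set $X^0=X\cap\bigcup\overline B(x_\beta,\rho/4)$ contains $\spt T$.

For each point $x_\beta$ of the first class choose an open ball $U$ about it, with radius in $(\rho/2,\rho)$, as follows. The sphere $\bd U$ meets $X$ in dimension less than $m$ and $\spt Z$ in dimension less than $k-1$. The slice $T'$ of $T$ in $\bd U$ is rectifiable, and
\[
\bd(T\restr U)\equiv Z\restr U+T',\qquad\rho\,\mass(T')\lesssim\|T\|(B(x_\beta,\rho)).
\]
Such a ball exists by slicing in $\R^n\setminus A$ \cite[\S28]{Simon}. The boundary of $T'$ lies in $A\cup(\spt Z\cap\bd U)$. By $(\mathrm D_{m-1})$ in $X^0\cap\bd U$ and Remark \ref{rmk:small}, $T'\equiv Z'+\bd E$ there, with $Z'$ controlled and $\rho\,\mass(Z')+\mass(E)\lesssim\rho\,\mass(T')$. Put $T_\beta=T\restr U-E$ and $Z_\beta=Z\restr U+Z'$.

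The remainder $T-\sum T_\beta$ is supported in the set $X^1$ obtained by removing the balls $U$ from $X^0$. Its boundary is congruent to $Z-\sum Z_\beta$, and $\mass(T)+\rho\,\mass(Z)$ has grown by at most a bounded factor. Repeat with $X^1$ and the second class, and so on. Each ball meets boundedly many others, so all sets and chains remain controlled within each ball. After the last class, the support of the remainder is empty.
\end{proof}

Now let $(X,A)$ be controlled, and rescale so that $\diam X=1$. Take $\Sigma$ from Proposition \ref{prop:box} for the sets $X$ and $A$, and add to it a point of $X$. Put
\[
\delta=\dist(\cdot,\Sigma),\qquad X_s=X\cap\{\delta=e^s\}.
\]
Then $\delta\le1$ on $X$, and $\{\delta\le r\}$ is a union of boundedly many balls of radius $r$. We first treat a single shell.

\begin{prop}\label{prop:shell}
Let $T\in\Rect_k(X)$ be supported in $\{r/b\le\delta\le br\}$, with $b$ bounded, and let $\bd T\equiv Z$ with $Z$ controlled. Then $T\equiv P+\bd S$ in $X$, where $P$ is a controlled chain supported in $\{\delta\le Cr\}$ and
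\[
\mass(P)+r^{-1}\mass(S)\lesssim\mass(T)+r\,\mass(Z).
\]
\end{prop}

\begin{proof}
Put $\rho=r/(b\Lambda)$. Lemma \ref{lem:cut}, with radius $\rho/\Lambda$, cuts $T$ into boundedly many pieces. So we may assume that $T$ and $Z$ are supported in the image of one chart $\Psi$ of Proposition \ref{prop:box}. The controlled homotopy $g(\tau,\Psi(t,z))=\Psi((1-\tau)t,z)$ preserves $X$ and $A$. Its speed is $\lesssim r$, and the maps $g_\tau$ have bounded Lipschitz constants. By the homotopy formula,
\[
T\equiv g_{1\sharp}T-g_\sharp([0,1]\times Z)-\bd g_\sharp([0,1]\times T).
\]
The second term is controlled and has mass $\lesssim r\,\mass(Z)$, and $g_\sharp([0,1]\times T)$ has mass $\lesssim r\,\mass(T)$. The first term lies in $X\cap\Psi(\{t=0\})$, which has dimension less than $m$ and diameter $\lesssim r$. Its boundary lies in $A\cup\spt g_{1\sharp}Z$. Apply $(\mathrm D_{m-1})$ and Remark \ref{rmk:small} to it.
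\end{proof}

The next proposition provides the reference cycles.

\begin{prop}\label{prop:ref}
Let $Z_j$ be finitely many controlled relative $(k-1)$-cycles in levels $X_{s_j}$, where the $s_j$ are $1$-separated. There are boundedly many relative cycles $\Gamma_i(s)$ in $X_s$, each given by a continuous exp-controlled path in a controlled standard family over an open interval $I_i$, and smooth exp-controlled functions $h_i(s)\sim e^s\mass(\Gamma_i(s))$ with $|h_i'|\lesssim h_i$, such that:
\begin{enumerate}
\item For all but boundedly many $j$ there are integers $z_i$, indexed by the $i$ with $s_j\in I_i$, and $E\in\Rect_k(X_{s_j})$ with
\[
Z_j\equiv\sum_iz_i\Gamma_i(s_j)+\bd E,\qquad\sum_i|z_i|h_i(s_j)+\mass(E)\lesssim e^{s_j}\mass(Z_j).
\]
\item If $J\subset I_i$ is a compact interval of length at least one, then $\Sw(\Gamma_i|_J)\equiv P+\bd S$ in $X$, with $P$ controlled and $\mass(P)+\mass(S)\lesssim\int_Jh_i$.
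\end{enumerate}
\end{prop}

\begin{proof}
Apply Remark \ref{rmk:gordan} to cycles in the level sets of $\delta$, with the level as first parameter. This decomposes the $Z_j$, without loss of mass, into nonzero members of boundedly many standard families $\Gamma(r,a)$ of relative cycles in $X\cap\{\delta=r\}$. Apply Lemma \ref{lem:vol} to $r\,\mass(\Gamma(r,a))$, and then Lemma \ref{lem:cells} to the functions in \eqref{eq:log}. The deleted intervals contain boundedly many $e^{s_j}$.

We obtain boundedly many families $\Gamma(s,u)$, parametrized by admissible polyhedra $Q$, for which $e^s\mass(\Gamma(s,u))$ is $\sim$ a function $F$ as in Lemma \ref{lem:poly}. Only finitely many members occur in the $Z_j$, so we may shrink each $Q$ to a compact admissible polyhedron. Let the $\Gamma_i$ be the paths $\Gamma(s,u(s))$ given by Lemma \ref{lem:poly}, with their functions $h$. Sweeping each summand of $Z_j$ along the path of Lemma \ref{lem:poly}(1) proves (1), by \eqref{eq:sweep} and Lemma \ref{lem:sweep}.

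For (2), consider one of the intervals $J'=[t_0,t_1]$ of Lemma \ref{lem:poly}(3). For $0\le\tau\le1$ put
\[
\Gamma^\tau(s)=\Gamma\big(s,u(s,(1-\tau)s+\tau\sigma^*)\big),\qquad W_\tau=\Sw(\Gamma^\tau|_{J'}).
\]
Then $W_0=\Sw(\Gamma_i|_{J'})$. The chain $W_1$ is controlled, because along the segment $s\mapsto u(s,\sigma^*)$ the coordinates of $\exp u$ are constant multiples of fixed rational powers of $r=e^s$. Lemma \ref{lem:sweep}, applied on unit intervals, gives $\mass(W_\tau)\lesssim\int_Jh_i$. Applying it again to $\tau\mapsto W_\tau$ and using \eqref{eq:sweep}, we get
\[
W_0\equiv W_1+E_0-E_1-\bd\Sw(W),\qquad\mass(\Sw(W))\lesssim\int_Jh_i .
\]
Here $E_\nu$ is the sweep of $\tau\mapsto\Gamma^\tau(t_\nu)$. It lies in $X_{t_\nu}$ and has mass $\lesssim H(t_\nu)$. Its boundary is congruent to the controlled chain $\Gamma^1(t_\nu)-\Gamma^0(t_\nu)$, of mass $\lesssim e^{-t_\nu}H(t_\nu)$. Since $H\lesssim\int_Jh_i$, Proposition \ref{prop:shell} applied to $E_0$ and $E_1$ completes the proof.
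\end{proof}

We can now complete the induction. The idea is to regard $T$ as a history, in the time $s$, of integer combinations of the cycles $\Gamma_i(s)$. The combination changes through a bounded number of reference $k$-chains, and Lemma \ref{lem:int} moves all the changes to boundedly many times.

\begin{prop}\label{prop:step}
$(\mathrm D_{m-1})$ implies $(\mathrm D_m)$.
\end{prop}

\begin{proof}
Let $T$ be a relative $k$-cycle. Call a current \emph{good} if it is congruent to $P+\bd S$ in $X$, with $P$ controlled and $\mass(P)+\mass(S)\lesssim\mass(T)$. A sum of boundedly many good currents is good.

\emph{Step 1: cutting into shells.} Fix an integer $j_0<0$; no constant will depend on it. For $j_0\le j\le1$ choose $s_j\in[2j,2j+1]$ such that $\dim X_{s_j}<m$, the slice $T_j\equiv\bd(T\restr\{\delta<e^{s_j}\})$ is a relative cycle in $X_{s_j}$, and
\[
\sum_je^{s_j}\mass(T_j)\lesssim\mass(T).
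\]
The components of $X_{s_j}$ have diameter $\lesssim e^{s_j}$. Apply $(\mathrm D_{m-1})$ to them, and then Proposition \ref{prop:ref}. We get $T_j\equiv Z_j+\bd E_j$ in $X_{s_j}$, with $Z_j$ controlled and $e^{s_j}\mass(Z_j)+\mass(E_j)\lesssim e^{s_j}\mass(T_j)$. Apart from boundedly many exceptional $j$,
\begin{equation}\label{eq:z}
Z_j=\sum_iz_i(j)\Gamma_i(s_j),\qquad\sum_i|z_i(j)|h_i(s_j)\lesssim e^{s_j}\mass(T_j).
\end{equation}
Note that $X_{s_1}$ is empty. Thus $T=T'+\sum_{j=j_0}^0W_j$, where
\[
T'=T\restr\{\delta<e^{s_{j_0}}\}-E_{j_0},\qquad W_j=T\restr\{e^{s_j}\le\delta<e^{s_{j+1}}\}+E_j-E_{j+1}.
\]
We have $\bd W_j\equiv Z_{j+1}-Z_j$ and $\mass(T')+\sum\mass(W_j)\lesssim\mass(T)$. By Proposition \ref{prop:shell} each single $W_j$ is good. We shall show that their sum is good.

\emph{Step 2: reference $k$-chains.} Cut the line at the exceptional $s_j$ and at the endpoints of the $I_i$. Let $I$ be one of the resulting open intervals. We keep only the $\Gamma_i$ defined on $I$, and only the $j$ with $[s_j,s_{j+1}]\subset I$. Put $G_i(j)=\Sw(\Gamma_i|_{[s_j,s_{j+1}]})$, so that $\mass(G_i(j))\lesssim h_i(s_j)$. Writing dots for sums over indices, we have
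\[
\bd\big(W_j-z(j)\cdot G(j)\big)\equiv\big(z(j+1)-z(j)\big)\cdot\Gamma(s_{j+1}).
\]
By Proposition \ref{prop:shell} and \eqref{eq:z},
\begin{equation}\label{eq:W}
W_j\equiv z(j)\cdot G(j)+W_j'+\bd S_j,\qquad\sum_j\big(\mass(W_j')+\mass(S_j)\big)\lesssim\mass(T),
\end{equation}
with $W_j'$ a controlled chain in $\{\delta\le C_3e^{s_{j+1}}\}$ having no mass in $A$.

Triangulate the union of the supports of $W_j'$ and the $\Gamma_i(s_{j+1})$, compatibly with these supports and with $A$. The $\Gamma_i$ have bounded multiplicities. So $\bd c\equiv\alpha\cdot\Gamma(s_{j+1})$, as an equation for a simplicial chain $c$ and an integer vector $\alpha$, is one of boundedly many integer linear systems. Apply Gordan's lemma to its solution $(W_j',z(j+1)-z(j))$. This solution becomes a sum of pairs $(R(a),\alpha)$, with masses adding up to $\mass(W_j')$. Here $R$ is one of boundedly many controlled standard families in $X$, the vector $\alpha$ is bounded, and $(s_{j+1},a)$ lies in the exp-controlled set
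\[
E_{R,\alpha}=\big\{(s,a):s\in I,\ \spt R(a)\subset\{\delta\le C_3e^s\},\ \bd R(a)\equiv\alpha\cdot\Gamma(s)\big\}.
\]

Apply Lemma \ref{lem:net} to each $E_{R,\alpha}$, taking for $F$ the function of Lemma \ref{lem:vol}. Choose $\tau$ below the finitely many positive values of $F$ that occur. We obtain boundedly many chains $R_l(s)$, with exp-controlled functions $c_l(s)\sim\mass(R_l(s))$, and an integer matrix $B$ with bounded entries such that
\[
\bd R_l(s)\equiv\sum_iB_{il}\Gamma_i(s).
\]
For each $s$ the chain $R_l(s)$ is controlled. Along a path with $s$ fixed, the boundary is constant modulo $A$, so its sweep is $\equiv0$. By \eqref{eq:sweep} and Lemma \ref{lem:sweep}, there are therefore integer vectors $\omega(j)$ with $B\omega(j)=z(j+1)-z(j)$ and
\begin{equation}\label{eq:R}
\begin{gathered}
W_j'\equiv\omega(j)\cdot R(s_{j+1})+\bd S_j',\\
\sum_l|\omega_l(j)|c_l(s_{j+1})+\mass(S_j')\lesssim\mass(W_j').
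\end{gathered}
\end{equation}

\emph{Step 3: moving the changes.} By o-minimality, boundedly many further cuts divide $I$ into intervals on which each $R_l$ is either undefined or given by a continuous path, and on which the $h_i$ and the remaining $c_l$ satisfy the hypotheses of Lemma \ref{lem:int}. Only boundedly many $[s_j,s_{j+1}]$ contain a cut. It therefore suffices to show that $\sum_{j=j_1}^{j_2-1}W_j$ is good whenever $j_1<j_2$ and $J=[s_{j_1},s_{j_2}]$ contains no cut.

Let $w$ be the right-continuous step function on $J$ that starts at zero and jumps by $\omega(j)$ at $s_{j+1}$. Then $z(j)=z(j_1)+Bw(s_j)$. Since $|h_i'|\lesssim h_i$, the estimates \eqref{eq:z}, \eqref{eq:W} and \eqref{eq:R} give $\mathcal E(w)\lesssim\mass(T)$. Take $w^*$ and $z^*$ from Lemma \ref{lem:int}. Put $y(j)=w(s_j)-w^*$, so that $By(j)=z(j)-z^*$. The sweeps $V_l(j)=\Sw(R_l|_{[s_j,s_{j+1}]})$ satisfy
\[
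\bd V_l(j)\equiv R_l(s_{j+1})-R_l(s_j)-\sum_iB_{il}G_i(j),\qquad\mass(V_l(j))\lesssim e^{s_j}\sup_{[s_j,s_{j+1}]}c_l .
\]
Summation by parts, over $j_1\le j<j_2$, gives
\begin{multline*}
\sum_j\big(z(j)\cdot G(j)+\omega(j)\cdot R(s_{j+1})\big)\\
\equiv z^*\cdot\Sw(\Gamma|_J)+y(j_2)\cdot R(s_{j_2})-y(j_1)\cdot R(s_{j_1})-\bd\sum_jy(j)\cdot V(j).
\end{multline*}
We estimate the right side by Lemma \ref{lem:int}. The first term is good by Proposition \ref{prop:ref}(2). The next two are controlled and have mass $\lesssim\mass(T)$. The chain $\sum y(j)\cdot V(j)$ has mass $\lesssim\sum_je^{s_j}\mass(T)\lesssim\mass(T)$. Together with \eqref{eq:W} and \eqref{eq:R}, this shows that $\sum_{j=j_1}^{j_2-1}W_j$ is good.

\emph{Step 4: the limit.} We have shown that $T\equiv P+T'+\bd S$, with $P$ controlled, all masses $\lesssim\mass(T)$, and $T'$ supported in $\{\delta\le e^{2j_0+1}\}$. Let $j_0\to-\infty$ along a sequence for which the supports of the chains $P$ converge, after adding a point of $X$ to each. Lemma \ref{lem:limit} gives $(\mathrm D_m)$.
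\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $k\ge1$ and $\diam X=1$. By $(\mathrm D_n)$ and Remark \ref{rmk:gordan}, every relative cycle is congruent, up to a boundary and with the required estimates, to a sum of members of boundedly many standard families. These families depend only on $(X,A)$, and the masses of the summands add up to at most $C\,\mass(T)$.

Apply Lemma \ref{lem:net} to these families, with a dummy variable $s$, the functions of Lemma \ref{lem:vol}, and $\tau=1/\nu$. Let $Y_\nu$ be the union of a point of $X$ and the supports of the selected members. It is controlled, has dimension at most $k$, and does not depend on $T$. For a given $T$ and all large $\nu$, we can sweep each summand to a selected member. This gives \eqref{eq:main} with $P$ supported in $Y_\nu$. Pass to a subsequence along which $Y_\nu$ converges, and let $Y$ be the limit. Lemma \ref{lem:limit} gives \eqref{eq:main} for every $T$.

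Finally let $T$ be integral. If $A$ is empty, $S$ is integral and we are done. Otherwise put $A_\epsilon=\{x\in X:\dist(x,A)\le\epsilon\}$. For almost every $\epsilon$ the current $S\restr(X\setminus A_\epsilon)$ is integral, so $T$ and $P$ have the same class in $H^{IC}_k(X,A_\epsilon)$. For small $\epsilon$, the set $A$ is a semi-algebraic deformation retract of $A_\epsilon$. By \cite[Theorems 3.1 and 4.3]{Funk}, the map $H_k^{IC}(X,A)\to H_k^{IC}(X,A_\epsilon)$ is then an isomorphism.
\end{proof}

Write $\|\alpha\|$ for the infimum of the masses of the integral currents in a class $\alpha\in H_k^{IC}(X,A)$. Triangulating $Y$ and applying Gordan's lemma, we obtain a finite model for this function.

\begin{corr}
In the setting of Theorem \ref{thm:main} there are boundedly many controlled relative cycles $G_i$ such that, for every class $\alpha$,
\[
\|\alpha\|\le\min\Big\{\sum_i|n_i|\,\mass(G_i):n_i\in\Z,\ \sum_in_i[G_i]=\alpha\Big\}\le C(n,d)\,\|\alpha\| .
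\]
\end{corr}

\section{Mass Minimization by Semi-Algebraic Chains}

If the degree is unrestricted, the loss of mass can be made arbitrarily small. The uniformity in Theorem \ref{thm:main} is what makes this possible, through the following local version.

\begin{prop}\label{prop:fine}
Let $(X,A)$ be a compact semi-algebraic pair whose intersections with all closed balls of radius $\rho$ have complexity at most $d$. Every relative $k$-cycle $T$ with $k\ge1$ satisfies $T\equiv P+\bd S$, where $P\in S_k(X)$, $S\in\Rect_{k+1}(X)$ and
\[
\mass(P)+\rho^{-1}\mass(S)\le C(n,d)\,\mass(T).
\]
\end{prop}

\begin{proof}
Cut $T$ by Lemma \ref{lem:cut} with $Z=0$. Apply Theorem \ref{thm:main} to each $T_\beta$ in $X\cap\overline B(x_\beta,\rho)$, adding $\spt Z_\beta$ to $A$, and use Remark \ref{rmk:small}.
\end{proof}

\begin{thm}\label{thm:iso}
Let $(X,A)$ be a compact semi-algebraic pair, $T$ a relative $k$-cycle and $\epsilon>0$. There are $P\in S_k(X)$ and $S\in\Rect_{k+1}(X)$ with
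\[
T\equiv P+\bd S,\qquad\mass(P)\le\mass(T)+\epsilon,\qquad\mass(S)\le\epsilon .
\]
Consequently $i_*$ is an isometry: for every class $\alpha$, the infimum of the masses of the semi-algebraic chains in $\alpha$ equals $\|\alpha\|$.
\end{thm}

\begin{proof}
We may assume $k\ge1$. Decompose $X$ into finitely many cells, each the image of a semi-algebraic $C^1$ embedding $\psi:\R^j\to\R^n$. The part of $T$ in such a cell is $\psi_\sharp T_\psi$ for a locally rectifiable current $T_\psi$ in $\R^j$.

For $\|T_\psi\|$-almost every $y$, the current $T_\psi\restr\overline B(y,r)$ agrees, up to mass $o(r^k)$, with a constant multiple of a $C^1$ graph over its tangent plane. Let $D_r$ be the tangent disc of radius $r$ with this multiplicity. The affine homotopy gives
\[
T_\psi\restr\overline B(y,r)=D_r+R_r+\bd S_r,\qquad\mass(R_r)+\mass(S_r)=o(r^k),
\]
with $R_r$ and $S_r$ rectifiable. Since $\psi$ is a $C^1$ embedding, $\mass(\psi_\sharp D_r)=(1+o(1))\,\|T\|(\psi(\overline B(y,r)))$.

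Given $\eta>0$, the Vitali--Besicovitch theorem now provides finitely many disjoint closed balls in the various cells, and a decomposition
\[
T=P_1+R+\bd S_1,\qquad\mass(P_1)\le\mass(T)+\eta,\qquad\mass(R)+\mass(S_1)\le\eta
\]
in $X$. Here $P_1$ is the sum of the chains $\psi_\sharp D_r$ belonging to these balls. Their supports are disjoint and compact, and the complexity of each of their boundaries is bounded in terms of $X$ alone.

The current $R$ is a relative cycle for the pair $(X,A\cup\spt\bd P_1)$. If $\rho\le1$ is small enough, a ball of radius $\rho$ meets at most one of the discs. Hence Proposition \ref{prop:fine} applies to this pair with a value of $d$ independent of $\eta$. With Remark \ref{rmk:small} it gives $R\equiv P_2+\bd S_2$, where $P_2$ is semi-algebraic and $\mass(P_2)+\mass(S_2)\le C(X,A)\,\eta$. Take $P=P_1+P_2$, $S=S_1+S_2$ and $\eta$ small. For integral $T$, the last paragraph of the proof of Theorem \ref{thm:main} shows that $P$ lies in the class of $T$.
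\end{proof}

\begin{corr}
Let $X$ be a compact semi-algebraic set, $T\in I_k(X)$ with $k\ge1$, and $\epsilon>0$. Then $T=P+R+\bd S$ with $P\in S_k(X)$, $R\in I_k(X)$, $S\in I_{k+1}(X)$ and
\[
\mass(P)\le\mass(T)+\epsilon,\qquad\mass(\bd P)\le\mass(\bd T)+\epsilon,\qquad\mass(R)+\mass(S)\le\epsilon .
\]
\end{corr}

\begin{proof}
Apply Theorem \ref{thm:iso}, with $\epsilon/2$ and $A=\emptyset$, to write $\bd T=P'+\bd R$. Apply it again to $T-R$ with $A=\spt P'$, and use Remark \ref{rmk:small}.
\end{proof}

\section{Loss of Mass in Bounded Degree}

We close by showing that the factor of Theorem \ref{thm:iso} and the degree bound of Theorem \ref{thm:main} are incompatible, even for curves in smooth sets defined by quadratic equations. For integers $m,N\ge2$ consider the flat torus
\[
X_N=\{(\zeta_1,\dots,\zeta_m)\in\mathbb C^m:|\zeta_i|=N^{-i}\text{ for all }i\}\subset\R^{2m},
\]
whose complexity does not depend on $N$. Let $\alpha_N\in H_1(X_N)=\Z^m$ be the class with winding numbers $(N,N^2,\dots,N^m)$.

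\begin{thm}\label{thm:tori}
For all $m$ and $D$ there is a constant $C$ such that every semi-algebraic cycle $P\in\alpha_N$ whose support has complexity at most $D$ satisfies
\[
\mass(P)\ge\frac{\sqrt m}{1+C/N}\,\|\alpha_N\| .
\]
\end{thm}

\begin{proof}
The closed geodesic $t\mapsto(N^{-i}e^{\sqrt{-1}N^it})_i$ shows that $\|\alpha_N\|\le2\pi\sqrt m$.

The support of $P$ is a finite graph. So $P$ is a sum of oriented simple closed curves in this graph, with lengths adding up to $\mass(P)$. Let $\gamma$ be one of them, with winding numbers $p_1,\dots,p_m$. A generic level set of $\arg\zeta_i$ meets $\spt P$ in at most $C(m,D)$ points, so $|p_i|\le C(m,D)$. If $p_j$ is the first nonzero winding number, then
\[
2\pi\sum_i|p_i|N^{-i}\le(1+C/N)\,2\pi|p_j|N^{-j}\le(1+C/N)\operatorname{length}(\gamma).
\]
The inequality between the outer terms is trivial if all the $p_i$ vanish. Summing over the curves gives $2\pi m\le(1+C/N)\,\mass(P)$.
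\end{proof}

Thus in $\R^{2m}$ the factor in the bound for $\mass(P)$ in Theorem \ref{thm:main} cannot be less than $\sqrt m$, whatever bound is allowed for the complexity of $Y$, and even if $Y$ may depend on $T$.

\begin{thebibliography}{99}

\bibitem{ABCD} F. Almgren, W. Browder, G. Caldini and C. De Lellis, \emph{Optimal smooth approximation of integral cycles}, arXiv:2411.17678.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Br} L. Br\"ocker, \emph{Families of semialgebraic sets and limits}, Real Algebraic Geometry (Rennes, 1991), Lecture Notes in Math. 1524, Springer, 1992, 145--162.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{CP} M. Czapla and W. Paw{\l}ucki, \emph{Strict $C^1$-triangulations in o-minimal structures}, Topol. Methods Nonlinear Anal. 52 (2018), 739--747.

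\bibitem{DK} D. D'Acunto and K. Kurdyka, \emph{Bounds for gradient trajectories and geodesic diameter of real algebraic sets}, Bull. London Math. Soc. 38 (2006), 951--965.

\bibitem{DH} T. De Pauw and R. Hardt, \emph{Linear isoperimetric inequality for normal and integral currents in compact subanalytic sets}, arXiv:2012.02667.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{Limits} L. van den Dries, \emph{Limit sets in o-minimal structures}, O-minimal Structures (Lisbon, 2003), Cuvillier, 2005, 172--215.

\bibitem{DS} L. van den Dries and P. Speissegger, \emph{O-minimal preparation theorems}, Model Theory and Applications, Quad. Mat. 11, 2002, 87--116.

\bibitem{GMT} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FF} H. Federer and W. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

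\bibitem{Funk} Q. Funk, \emph{Homology classes of semi-algebraic sets and mass minimization}, arXiv:1404.4796.

\bibitem{Go} T. Goldhirsch, \emph{Lipschitz chain approximation of metric integral currents}, arXiv:2105.03455.

\bibitem{Gr} J. Graver, \emph{On the foundations of linear and integer linear programming I}, Math. Programming 9 (1975), 207--226.

\bibitem{HY} I. Halupczok and Y. Yin, \emph{Lipschitz stratifications in power-bounded o-minimal fields}, J. Eur. Math. Soc. 20 (2018), 2717--2767.

\bibitem{Hardt} R. Hardt, \emph{Topological properties of subanalytic sets}, Trans. Amer. Math. Soc. 211 (1975), 57--70.

\bibitem{LR} J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier 47 (1997), 859--884.

\bibitem{Pa} A. Parusi\'nski, \emph{Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 661--696.

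\bibitem{Simon} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

\bibitem{V1} G. Valette, \emph{Lipschitz triangulations}, Illinois J. Math. 49 (2005), 953--979.

\bibitem{V2} G. Valette, \emph{Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures}, arXiv:2110.05759.

\bibitem{Wilkie} A. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
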